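\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\G}{\overline{G}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
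\title[Uniform-in-time ionic Euler--Poisson limit]
{Uniform-in-time Euler--Poisson limit of the ionic Vlasov--Poisson--Boltzmann system for all cutoff potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ionic Vlasov--Poisson--Boltzmann system in $\mathbb R^3$ with a cutoff potential $-3<\gamma\le1$ and a small Knudsen number $\e$. The initial datum lies within a small multiple of $\e$ of the local Maxwellian of a small irrotational flow, whose size is independent of $\e$. We prove that the solution exists for all time and converges to the ionic Euler--Poisson flow in $W^{1,\infty}_{x,v}$ at the rate $O(\e)$, uniformly on $0\le t<\infty$. Earlier results reach $t\le\e^{-1/2}$. In $L^2_{x,v}$ the error has the exact order $\min\{1,\e t\}$, up to $O(\e)$. The proof combines a Chapman--Enskog approximation around a damped irrotational flow, a normal form, and an energy method with time-dependent vector fields.
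\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Setup and Main Results}
Ions that collide with each other in a background of thermalized electrons are described by the \emph{ionic Vlasov--Poisson--Boltzmann (IVPB) system}
\begin{equation}\label{vpb}
\partial_tF^\e+v\cdot\nabla_xF^\e-\nabla_x\phi^\e\cdot\nabla_vF^\e=\frac1\e Q(F^\e,F^\e),\qquad
\Delta\phi^\e=e^{\phi^\e}-\int_{\mathbb R^3}F^\e\,\dd v,
\end{equation}
where $t\ge0$ and $x,v\in\mathbb R^3$. We use the symmetric form of the collision operator,
\[
Q(F,G)=\frac12\int_{\mathbb R^3\times\mathbb S^2}|v-v_*|^\gamma b_0\Big(\omega\cdot\frac{v-v_*}{|v-v_*|}\Big)
\{F'_*G'+F'G'_*-F_*G-FG_*\}\,\dd v_*\dd\omega,\quad -3<\gamma\le1.
\]
Here $v'=v-[(v-v_*)\cdot\omega]\omega$, $v_*'=v+v_*-v'$, and $b_0$ is even with $0<b_0(s)\le C|s|$ for $s\ne0$. The corresponding fluid model is the compressible ionic Euler--Poisson system
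\begin{equation}\label{ep}
\begin{gathered}
\partial_t\rho_0+\nabla\cdot(\rho_0u_0)=0,\qquad
\rho_0(\partial_tu_0+u_0\cdot\nabla u_0)+\nabla(K\rho_0^{5/3})+\rho_0\nabla\phi_0=0,\\
\Delta\phi_0=e^{\phi_0}-\rho_0,
\end{gathered}
\end{equation}
with a constant $K>0$. Ye, Zhou and Wu \cite{YZW} treat the limit from \eqref{vpb} to \eqref{ep} on $0\le t\le\e^{-1/2}$. Our aim is to remove the restriction on time.

For $U=(n,u,S)\in\mathbb R^5$ near $0$, let $M_U$ be the Maxwellian with density $1+n$, velocity $u$ and temperature $K(1+n)^{2/3}(1+S)$. We identify $(n,u)$ with $(n,u,0)$ and write
\[
\M=M_0=(2\pi K)^{-3/2}e^{-|v|^2/2K},\qquad \mu=M_{(\rho_0-1,u_0)}.
\]
With $\psi=\big(1,\,v/\sqrt K,\,(|v|^2/K-3)/\sqrt6\big)$, put
\[
A_0(U)=\Big(\int\psi\otimes\psi\,M_U\dd v\Big)^{-1},\quad \chi_U=M_UA_0\psi,\quad
\PP_Uh=\chi_U\cdot\int\psi h\,\dd v,\quad L_U=-2Q(M_U,\cdot).
\]
Thus $\PP_U$ projects onto $\ker L_U$ along the space of \emph{microscopic} functions, those with $\int\psi h\,\dd v=0$. We write $\PP_U^\perp=I-\PP_U$, $\PP=\PP_0$ and $L=L_0$. Note that $A_0(0)=I$.

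Let $J=(1-\Delta)^{-1}$, and let $\phi[n]$ be the small solution of $\Delta\phi=e^\phi-1-n$. Define the Fourier multipliers
\[
q=\big(\tfrac53K+J\big)^{1/2},\qquad d=\tfrac23\eta_1+\tfrac13K\eta_2\,q^{-2},
\]
where $\eta_1,\eta_2>0$ are the transport coefficients \eqref{eta}. In place of a Hilbert expansion around $\mu$, we expand around the irrotational solution $V^\e=(n,u)$ of the damped system
\begin{equation}\label{dep}
\begin{gathered}
\partial_tn+\nabla\cdot((1+n)u)=\e d\Delta n,\qquad
\partial_tu+\nabla\big(\tfrac12|u|^2+\mathfrak h(n)+\phi[n]\big)=\e d\Delta u,\\
V^\e(0)=V^{\rm in}:=(\rho_0^{\rm in}-1,u_0^{\rm in}),\qquad \mathfrak h(n)=\tfrac52K\big((1+n)^{2/3}-1\big).
\end{gathered}
\end{equation}
For $\e=0$ this is \eqref{ep}, so $V^0=(\rho_0-1,u_0)$. The approximate solution is
\begin{equation}\label{app}
\begin{gathered}
U=V^\e+\e V_1,\qquad V_1=(0,u_1,S_1)=\big(0,\,-d\nabla n,\,-\tfrac23\eta_2q^{-2}\nabla\cdot u\big),\\
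F^a=M_U+\e\G,\qquad \G=-L_U^{-1}\PP_U^\perp(v\cdot\nabla_xM_U),\qquad \phi^a=\phi[n].
\end{gathered}
\end{equation}
Write $F^\e=F^a+\e f$, $\phi^\e=\phi^a+\e\varphi$ and $\T=\partial_t+v\cdot\nabla_x-\nabla\phi^\e\cdot\nabla_v$. The remainder solves
\begin{equation}\label{rem}
\T f+\frac1\e L_Uf=\nabla\varphi\cdot\nabla_vF^a+\mathcal S,\qquad \mathcal S=Q(f,f)+2Q(\G,f)-\mathfrak r,
\end{equation}
where $\e\mathfrak r=(\partial_t+v\cdot\nabla_x-\nabla\phi^a\cdot\nabla_v)F^a-\e^{-1}Q(F^a,F^a)$.

Fix any $\vartheta_*>0$. Our assumptions on the data are
\begin{gather}
\nabla\times u_0^{\rm in}=0,\qquad \delta:=\|V^{\rm in}\|_{H^{400}}+\|V^{\rm in}\|_{W^{7,10/9}}\le\delta_0,\label{data1}\\
F^\e(0)=\mu(0)+\e f^{\rm in},\qquad
\sum_{|\alpha|+|\beta|\le9}\big\|e^{\vartheta_*|v|^2}\M^{-1/2}\partial_x^\alpha\partial_v^\beta f^{\rm in}\big\|_{L^2_{x,v}}\le R.\label{data2}
\end{gather}
The function $f^{\rm in}$ may depend on $\e$, and it may vanish.

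\begin{theorem}[\bf Convergence for all time]\label{t1}
Let $-3<\gamma\le1$. There are $\delta_0,\e_0,C>0$ with the following property. Assume \eqref{data1}, \eqref{data2} with $R\le\delta_0$, and $0<\e\le\e_0$. Then \eqref{ep} has a global smooth solution. The system \eqref{vpb} has a global classical solution, unique in the class of Lemma~\ref{local}, which is nonnegative if $F^\e(0)$ is. For every $t\ge0$,
\begin{align}
\Big\|\frac{F^\e-\mu}{\sqrt\M}(t)\Big\|_{W^{1,\infty}_{x,v}}+\|(\phi^\e-\phi_0)(t)\|_{W^{2,\infty}}&\le C\e,\label{main1}\\
\Big\|\frac{F^\e-\mu}{\sqrt\M}(t)\Big\|_{H^8_xL^2_v}+\|(\phi^\e-\phi_0)(t)\|_{H^8}&\le C\e+C\delta\min\{1,\e t\}.\label{main2}
\end{align}
\end{theorem}

\begin{theorem}[\bf Large first-order perturbations]\label{t2}
There is $c_*>0$ with the following property. Assume \eqref{data1}, and \eqref{data2} with an arbitrary $R$. Then the conclusions of Theorem~\ref{t1} hold on
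\[
0\le t\le c_*(1+R)^{-2}\e^{-1},
\]
with $\e_0$ and $C$ depending on $R$.
\end{theorem}

\begin{theorem}[\bf Sharpness in $L^2$]\label{t3}
In the setting of either theorem, and on the same time interval,
\[
\|(F^\e-\mu)(t)\|_{L^2_{x,v}}\ge c\|V^{\rm in}\|_{L^2}^4\min\{1,\e t\}-C\e .
\]
In particular, if $V^{\rm in}\neq0$ in Theorem~\ref{t1}, then $F^\e-\mu\to0$ in $L^\infty(0,T_\e;L^2_{x,v})$ if and only if $\e T_\e\to0$.
\end{theorem}

\begin{remark}
The closest results are \cite[Theorems 1.1 and 1.2]{YZW}, for $-3<\gamma\le1$ and $t\le\e^{-1/2}$, and the theorem of Li and Wang \cite{LW26}, for hard spheres and $t\le\e^{-m}$ with $m<1/2$. Both require data prepared by a Hilbert expansion to order $\e^k$, with $k\ge4$ and $k\ge6$ respectively. Theorem~\ref{t1} holds on $[0,\infty)$, and only the leading order of the data is prepared. Theorem~\ref{t2} covers smooth Hilbert data with arbitrary higher coefficients, up to times of order $\e^{-1}$.

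We ask for more derivatives than \cite{YZW}, and the number $400$ has not been optimized. We do not construct an expansion to higher order.
\end{remark}

\begin{remark}
The remarks after the main theorems of \cite{YZW,LW26} state that $\|F^\e-\mu\|_{L^2}=O(\e)$ on the whole time interval considered there. Theorems~\ref{t2} and~\ref{t3} show that this rate needs a correction: for nonconstant data satisfying \eqref{data1}--\eqref{data2}, the error at $t=\e^{-m}$, $0<m<1$, has the exact order $\e^{1-m}$. The discrepancy comes from the time-independent $H^s$ bound asserted for the first Hilbert coefficient. Its equation is forced by viscous terms that are linear in $\nabla^2(\rho_0,u_0)$, and these do not decay in $L^2$. No estimate from those two papers is used below.
\end{remark}

\subsection{Difficulties and Innovations}

\subsubsection{\bf Attenuation of ion sound}
Collisions damp the ion acoustic wave on the time scale $\e^{-1}$, while \eqref{ep} conserves energy. We therefore put the damping into the leading order. The splitting into a damped irrotational flow and an $O(\e)$ remainder is due to Rousset and Sun \cite{RS}, who used it for the isentropic Navier--Stokes--Poisson system. Here heat conduction also creates entropy at the linear level. The multiplier $d$ and the corrector $V_1$ are chosen to cancel every term of the macroscopic residual that is not integrable in time; see Lemma~\ref{res}.

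\subsubsection{\bf A singular normal form}
Decay for \eqref{dep} requires a normal form \cite{Sh} whose symbol is singular at low frequencies, as in \cite{GP,RS}. We write the inverse of the phase as a superposition of linear flows, a device known from work such as \cite{DIP}. We then measure the solution in a norm that controls its free evolution to every other time. This avoids derivative estimates for the symbol, and it gives the rate $\e$ in \eqref{main1}.

\subsubsection{\bf Soft potentials on an infinite time interval}
The force term can only be absorbed if the field decays. We get this decay from the energy estimate itself by differentiating with $\tau(t)\nabla_x$, where $\tau$ is the diffusion length. Velocity derivatives carry a decreasing factor $\ell(t)$. With the time--velocity weight of Duan, Yang and Zhao \cite{DYZ}, these factors make all transport commutators small, for hard and soft potentials alike. As in Duan, Yang and Yu \cite{DYY}, we combine a macro--micro decomposition at a local Maxwellian \cite{LYY} with a factor $\e$ on the highest derivatives.

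\subsection{Relevant literature}
Caflisch \cite{Caf} justified the compressible Euler limit of the Boltzmann equation by a truncated Hilbert expansion. For electrons with hard-sphere collisions, Guo and Jang \cite{GJ} used the decay of the Euler--Poisson flow to reach times $\e^{-m}$ with $m<1/2$. Soft potentials are treated in \cite{LW23}, gas mixtures in \cite{LWW}, and the Euler--Maxwell limit in \cite{DYY}. In these works, as in \cite{YZW,LW26}, the time interval is finite for each $\e$.

For a fixed Knudsen number, global solutions of \eqref{vpb} near a Maxwellian were constructed in \cite{LYZ} on $\mathbb R^3$ and in \cite{LW25} on the torus. At the fluid level, Guo and Pausader \cite{GP} constructed global irrotational ion flows with isothermal pressure, and Rousset and Sun \cite{RS} obtained bounds that are uniform in the viscosity. Neither theorem is stated for \eqref{dep}, so we prove what we need in Appendix~\ref{appA}. We are not aware of an earlier derivation of \eqref{ep} from \eqref{vpb} that is uniform on $[0,\infty)$.

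\medskip
\noindent\textbf{Notation.}
The $L^2$ norm is $\|\cdot\|$, $\nabla=\nabla_x$, $\la y\ra=(1+|y|^2)^{1/2}$ and $\nu=\la v\ra^\gamma$. For functions of $v$ and a weight $m$,
\[
\la h_1,h_2\ra=\int h_1h_2\M^{-1}\dd v,\qquad |h|_m^2=\la mh,h\ra .
\]
A small parameter $\kappa$ is fixed first, then $\delta_0$, then $\e_0$. In the proofs, $c$ and $C$ are independent of $\kappa,\delta,\e,t$. The constants $C_\kappa$, and those implicit in $\lesssim$, may depend on $\kappa$.

\medskip
\noindent\textbf{The structure.}
Section~\ref{s2} treats the field, collision and transport terms. Section~\ref{s3} contains the energy estimate and Section~\ref{s4} the pointwise estimate. The theorems are proved in Section~\ref{s5}. Appendix~\ref{appA} constructs the approximate solution, and Appendix~\ref{appB} contains auxiliary facts. The appendices use only the definitions of Section~\ref{s2}.

\section{New Lemmas for Hard and Soft Potentials}\label{s2}

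Let $\vartheta_0$ be as in Lemma~\ref{prof}. A \emph{profile} is a smooth function $\pi(U,v)$, defined for $U$ near $0$, each of whose derivatives is $O(\la v\ra^{-j}e^{-\vartheta_0|v|^2}\sqrt\M)$ for every $j$. The functions $M_U$ and $\chi_U$ are profiles, and $\G=\sum_j\pi_j(U)\cdot\partial_jU$ with profiles $\pi_j$.

Let $0<2\kappa\le\min\{1,\vartheta_*,\vartheta_0\}$, and define
\begin{gather*}
\tau=(1+\kappa\e t)^{1/2},\qquad \ell=\kappa(1+t)^{-1/3},\qquad \vartheta=\kappa\big(1+(1+t)^{-1/9}\big),\qquad w=e^{\vartheta\la v\ra^2},\\
\varrho=|\vartheta'|\la v\ra^2,\qquad \tnu=\e^{-1}\nu+\varrho,\qquad a(t)=(1+t)^{-51/50}+\e\tau^{-3}.
\end{gather*}
We shall often use
\begin{equation}\label{tau}
\kappa\e(1+t)\le\tau^2\le1+t,\qquad \tau\tau'=\tfrac12\kappa\e,\qquad \ell^2\le\tau^{-1},\qquad\int_0^t\e\tau^{-3}\le\min\{\e t,2/\kappa\}.
\end{equation}
Let $Z=(\tau\nabla_x,\ell\nabla_v)$, $Z^I=(\tau\partial_x)^\alpha(\ell\partial_v)^\beta$ for $I=(\alpha,\beta)$, and $Z^\alpha=(\tau\partial_x)^\alpha$. For functions of $(x,v)$ put
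\[
\|h\|_m^2=\sum_{|I|\le8}\int|wZ^Ih|_m^2\,\dd x .
\]
When $m=1$ we write $\|h\|_X$, with inner product $(\cdot,\cdot)_X$. For functions of $x$, the spaces $H^k_\tau$ and $W^{k,\infty}_\tau$ are defined with $Z^\alpha$ in place of $\partial^\alpha$, and $\|\cdot\|_\tau$ is the $H^8_\tau$ norm. By scaling,
\begin{equation}\label{sob}
\|b\|_{L^\infty}\le C\tau^{-3/2}\|b\|_{H^2_\tau},\qquad \|b_1b_2\|_\tau\le C\tau^{-3/2}\|b_1\|_\tau\|b_2\|_\tau .
\end{equation}
Proposition~\ref{fluid} and Lemma~\ref{res} give
\begin{equation}\label{coef}
\begin{gathered}
\|(U,\partial_tU,\phi^a)\|_{W^{11,\infty}_\tau}\lesssim\delta(1+t)^{-51/50},\qquad \|(U,\phi^a)\|_{H^{11}_\tau}\lesssim\delta,\\
\Big\|\int\psi\mathfrak r\,\dd v\Big\|_\tau\lesssim\delta a,\qquad \|\mathfrak r\|_{1/\nu}+\|Z\mathfrak r\|_{1/\nu}\lesssim\delta\tau^{-2}.
\end{gathered}
\end{equation}
We take $\delta_0$ so small that $\|U\|_{W_\tau^{11,\infty}}\le\kappa$. Then, for a profile $\pi$, a polynomial $P(v)$ and $m\in\{1,\nu,1/\nu\}$, we have $\|b(x)\pi(U)\|_m\le C\|b\|_\tau$ and $\|\int Ph\,\dd v\|_\tau\le C\|h\|_m$.

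Decompose the remainder by
\[
W=(W_0,W',W_4)=\int\psi f\,\dd v,\qquad g=f-\chi_U\cdot W,\qquad
f^\sharp=(f_x^\sharp,f_v^\sharp)=\frac\e\tau Zf .
\]
The function $g$ is microscopic, and so are its derivatives in $t$, $x$ and $v$. Define
\begin{gather*}
\E=\|W\|_\tau^2+\|g\|_X^2+\|f^\sharp\|_X^2,\qquad \D=\|g\|_{\tnu}^2+\|f^\sharp\|_{\tnu}^2,\\
\RR=(\delta+\e^{1/60})\D+a(\delta^2+\E)+\e\tau^{-3}\E^2 .
\end{gather*}
Since $f^\sharp_x=\e\nabla f$, we have
\begin{equation}\label{basic}
\begin{gathered}
\e\|\nabla W\|_\tau^2+\e^{-1}\big(\|g\|_\nu^2+\|f^\sharp\|_\nu^2\big)\le C\D,\qquad \e\|\nabla g\|_\nu^2\le C\D+C_\kappa a\E,\\
\|f\|_X^2+\e^2\|\nabla W\|_\tau^2\le C\E,\qquad \|f\|_\nu^2\le C(\E+\e\D).
\end{gathered}
\end{equation}
In this section and the next we make the \emph{a priori} assumption
\begin{equation}\label{pri}
\E(t)\le\e^{-1/30}.
\end{equation}

\begin{lemma}\label{field}
It holds that
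\begin{gather*}
\|\varphi\|_\tau+\|\nabla\varphi\|_\tau\lesssim\|W\|_\tau,\qquad
\|\nabla\varphi\|_\tau+\|\nabla^2\varphi\|_\tau\lesssim\|\nabla W\|_\tau,\\
\|\nabla(\varphi-JW_0)\|_\tau\lesssim\big(\delta a+\e\tau^{-3/2}\|\nabla W\|_\tau\big)\|W\|_\tau .
\end{gather*}
\end{lemma}

\begin{proof}
The density of $F^a$ is $1+n$, so $\phi^\e=\phi[n+\e W_0]$. Hence
\[
\varphi=JW_0-J(\zeta\varphi),\qquad \zeta=\int_0^1e^{\phi^a+s\e\varphi}\dd s-1 .
\]
By Lemma~\ref{pois} and \eqref{pri}, $\|\zeta\|_\tau\lesssim\delta+\e\|W\|_\tau$ is small. The first bound follows because $J$ and $\nabla J$ are bounded on $H^8_\tau$. Differentiation gives
\[
\nabla(\varphi-JW_0)=-J\big\{(e^{\phi^\e}-1)\nabla\varphi+(1+\zeta)\varphi\nabla\phi^a\big\},\qquad e^{\phi^\e}=e^{\phi^a}+\e(1+\zeta)\varphi .
\]
By \eqref{sob} and \eqref{coef}, the first term in braces has norm $\lesssim(\delta a+\e\tau^{-3/2}\|W\|_\tau)\|\nabla\varphi\|_\tau$. The second has norm $\lesssim\delta a\|\varphi\|_\tau$. It also has norm $\lesssim\delta\|\nabla\varphi\|_\tau$, by the $L^6\times L^3$ H\"older inequality. These estimates give the other two bounds.
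\end{proof}

\begin{lemma}\label{coll}
For a profile $\pi$ and $b=b(x)$, it holds that
\begin{align}
\|Q(h_1,h_2)\|_{1/\nu}&\lesssim\e^{-1/2}\big(\|h_1\|_X\|h_2\|_\nu+\|h_1\|_\nu\|h_2\|_X\big),\label{Q1}\\
\|Q(b\pi(U),h)\|_{1/\nu}&\le C\min\big\{\|b\|_{W^{8,\infty}_\tau},\tau^{-3/2}\|b\|_\tau\big\}\|h\|_\nu,\label{Q2}\\
(L_Uh,h)_X&\ge c\|\PP^\perp h\|_\nu^2-C\kappa\|h\|_\nu^2 .\label{Q3}
\end{align}
\end{lemma}

\begin{proof}
Since $Q$ commutes with translations in $v$, $Z$ obeys the Leibniz rule on $Q$. In $Q(Z^{I_1}h_1,Z^{I_2}h_2)$ we may assume $|I_1|\le4$. The rescaled embeddings $H^4(\mathbb R^6)\subset L^\infty$ and $H^2(\mathbb R^3)\subset L^\infty$ give
\begin{gather*}
\big\|\la v\ra^{-4}\M^{-1/2}wZ^{I_1}h_1\big\|_{L^\infty_{x,v}}+\sup_x|wZ^{I_1}h_1|_1\le C(\tau\ell)^{-3/2}\|h_1\|_X,\\
\sup_x|wZ^{I_1}h_1|_\nu\le C\|h_1\|_\nu .
\end{gather*}
By \eqref{tau}, $\tau\ell\gtrsim\e^{1/3}$. Thus \eqref{Qv} implies \eqref{Q1}.

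For \eqref{Q2}, \eqref{Qv} bounds each term, pointwise in $x$, by a sum of products $C|Z^\alpha b|\,|wZ^Ih|_\nu$ with $|\alpha|+|I|\le8$. We either put $Z^\alpha b$ in $L^\infty$, or apply \eqref{sob} to the factor with fewer derivatives.

For \eqref{Q3}, note that $M_U-\M$ and $Z^{I'}M_U$ with $I'\ne0$ are sums of profiles with coefficients $O(\kappa)$. So \eqref{Qv} and \eqref{wL} give
\[
\int\big|wZ^IL_Uh-L(wZ^Ih)\big|_{1/\nu}^2\dd x\le C\kappa^2\|h\|_\nu^2 .
\]
Moreover $\int|\PP(wZ^Ih)-wZ^I\PP h|_\nu^2\dd x\le C\kappa^2\|h\|_\nu^2$. For $\beta=0$ this follows from $|w-1|\le2\kappa\la v\ra^2w$. For $\beta\ne0$ both terms contain a factor $\ell\le\kappa$, once we integrate by parts in the moments of $wZ^Ih$. Now apply \eqref{gap} to $wZ^Ih$.
\end{proof}

\begin{lemma}\label{trans}
It holds that
\begin{equation}\label{nut}
\ell^2\lesssim\e^{2/5}\tnu,\qquad \frac{\la v\ra}{1+t}+\frac1{\ell(1+t)}+\frac\ell\tau\lesssim\e^{1/15}\tnu .
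\end{equation}
Moreover, for $h=g$ and $h=f^\sharp$,
\begin{gather}
\e\ell^{-1}\tau^{-3/2}\|\nabla W\|_\tau\,\E^{1/2}\|h\|_X\lesssim\e^{1/60}\D,\label{cubic}\\
\Big|(\T h,h)_X-\frac12\ddt\|h\|_X^2-\|h\|_\varrho^2\Big|\lesssim\e^{1/60}\D .\label{T}
\end{gather}
\end{lemma}

\begin{proof}
We have $\tnu\gtrsim\e^{-1}\la v\ra^{-3}+(1+t)^{-10/9}\la v\ra^2$. Young's inequality with the weights $(\frac25,\frac35)$ and $(\frac15,\frac45)$ gives
\[
\tnu\gtrsim\e^{-2/5}(1+t)^{-2/3},\qquad \tnu\gtrsim\e^{-1/5}(1+t)^{-8/9}\la v\ra .
\]
Together with $\ell/\tau\lesssim\e^{-1/3}(1+t)^{-2/3}$, this proves \eqref{nut}. In particular $\|h\|_X\lesssim\e^{1/5}\ell^{-1}\D^{1/2}$. Since $\ell^{-2}\tau^{-4/3}\lesssim\e^{-2/3}$, the left side of \eqref{cubic} is
\[
\lesssim\e^{7/10}\ell^{-2}\tau^{-3/2}\E^{1/2}\D\lesssim\e^{1/30}\E^{1/2}\D\le\e^{1/60}\D .
\]

In \eqref{T}, the term $\|h\|_\varrho^2$ comes from $\partial_tw$. There are three errors.

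First, the commutators of $Z^I$ with $\partial_t$ and $v\cdot\nabla_x$ contribute at most $C((1+t)^{-1}+\ell/\tau)\|h\|_X^2$.

Second, integrating the principal force term by parts in $v$ gives at most $C\|\nabla\phi^\e\|_{L^\infty}\|h\|^2_{\la v\ra}$. By \eqref{sob} and Lemma~\ref{field},
\[
\|\nabla\phi^\e\|_{L^\infty}\lesssim\delta(1+t)^{-1}+\e\tau^{-5/2}\E^{1/2}\lesssim\e^{-1/60}(1+t)^{-1}.
\]

Third, $[Z^I,\nabla\phi^\e\cdot\nabla_v]h$ is a sum of terms $\ell^{-1}Z^\alpha\nabla\phi^\e\,Z^{I'}h$ with $1\le|\alpha|\le8$ and $|I'|\le9-|\alpha|$. It contributes at most
\begin{equation}\label{comm}
C\ell^{-1}\big(\|\nabla\phi^a\|_{W_\tau^{8,\infty}}+\e\tau^{-3/2}\|\nabla\varphi\|_\tau\big)\|h\|_X^2 .
\end{equation}
The part with $\varphi$ is covered by \eqref{cubic}, and all other errors by \eqref{nut}.
\end{proof}

\section{Weighted Energy Estimates for the Remainder}\label{s3}

We call a function $H$ \emph{negligible} if $\e\|H\|_{1/\nu}^2\lesssim\RR$. In that case \eqref{basic} gives
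\begin{equation}\label{neg}
|(H,h)_X|\le\kappa\D+C_\kappa\RR\qquad\text{for }h=g\text{ and }h=f^\sharp .
\end{equation}
Rewrite \eqref{rem} as
\begin{equation}\label{rem2}
\partial_tf+v\cdot\nabla f+K^{-1}(v\cdot\nabla JW_0)\M+\e^{-1}L_Ug=\mathcal F+\mathcal S,
\end{equation}
where $\mathcal F=\nabla\phi^\e\cdot\nabla_vf+\nabla\varphi\cdot\nabla_v(F^a-\M)+\nabla(\varphi-JW_0)\cdot\nabla_v\M$.

\begin{lemma}\label{src}
The functions $\mathcal S$ and $\frac\e\tau Z\mathcal S$ are negligible. For every polynomial $P(v)$,
\begin{equation}\label{F}
\Big\|\int P\mathcal F\,\dd v\Big\|_\tau\lesssim\big(\delta a+\e\tau^{-3/2}\|\nabla W\|_\tau\big)\E^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Insert $f=\chi_U\cdot W+g$ into $\mathcal S$. By \eqref{Q1}, \eqref{Q2} and \eqref{coef},
\begin{equation}\label{S}
\|\mathcal S\|_{1/\nu}\lesssim\tau^{-3/2}\E+\delta a\E^{1/2}+\delta\tau^{-2}+\big(\delta+\e^{-1/2}\E^{1/2}\big)\|g\|_\nu .
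\end{equation}
Hence $\e\|\mathcal S\|_{1/\nu}^2\lesssim\e\tau^{-3}\E^2+a(\delta^2+\E)+\e(1+\E)\D\lesssim\RR$. Next,
\[
\tfrac\e\tau Z\mathcal S=2Q(\chi_U\cdot W+g+\G,f^\sharp)+\tfrac{2\e}\tau Q(Z\G,f)-\tfrac\e\tau Z\mathfrak r .
\]
The same estimates and \eqref{basic} bound its norm by $C_\kappa\{(1+\E)^{1/2}\D^{1/2}+\delta a\E^{1/2}+\delta\tau^{-2}\}$, so it is negligible. To prove \eqref{F}, integrate by parts in $v$ and use \eqref{sob}, \eqref{coef} and Lemma~\ref{field}.
\end{proof}

The dissipation of $\nabla W$ is recovered by the moment method of \cite{Kaw,Guo04}. Put
\[
\D_1=\e^{-1}\big(\|g\|_\nu^2+\|\PP^\perp f^\sharp\|_\nu^2\big).
\]

\begin{lemma}\label{macro}
There is a functional $\mathcal I$ with $|\mathcal I|\le C\E$ such that
\[
\ddt\mathcal I+c\,\e\|\nabla W\|_\tau^2\le C\D_1+C_\kappa\RR .
\]
\end{lemma}

\begin{proof}
Write \eqref{rem2} as $\partial_tf+\mathcal A=H$, where
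\[
\mathcal A=v\cdot\nabla\PP f+K^{-1}(v\cdot\nabla JW_0)\M,\qquad H=-v\cdot\nabla\PP^\perp f-\e^{-1}L_Ug+\mathcal F+\mathcal S .
\]
By \eqref{Q2} and Lemma~\ref{src}, $\e\|\int PH\,\dd v\|_\tau^2\le C\D_1+C_\kappa\RR$ for each polynomial $P$. With $y=v/\sqrt K$ and a small $c_1>0$, set
\[
\Psi=c_1y\cdot\nabla W_0+\sum_{i,j=1}^3\big(y_iy_j-\tfrac13|y|^2\delta_{ij}\big)\partial_iW_j+(|y|^2-5)y\cdot\nabla W_4
\]
and $\mathcal I=\e\sum_{|\alpha|\le8}\iint Z^\alpha f\,Z^\alpha\Psi\,\dd v\dd x$. Then $|\mathcal I|\le C\E$ by \eqref{basic}. Computing Gaussian moments, we find
\begin{align*}
\frac1{\sqrt K}\iint\mathcal A\Psi
={}&c_1\|\nabla W_0\|^2+\frac{c_1}K\|J^{1/2}\nabla W_0\|^2+\frac{2c_1}{\sqrt6}\int\nabla W_0\cdot\nabla W_4\\
&+\|\nabla W'\|^2+\frac13\|\nabla\cdot W'\|^2+\frac{10}{\sqrt6}\|\nabla W_4\|^2 .
\end{align*}
The same identity holds after applying $Z^\alpha$. The polynomials in the last two parts of $\Psi$ are orthogonal to $\psi\M$. So integration by parts in $x$ gives
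\[
\sum_\alpha\Big|\iint Z^\alpha f\,Z^\alpha\partial_t\Psi\Big|\le C\big(c_1\|\nabla W'\|_\tau+\|\nabla\PP^\perp f\|_\nu\big)\|\partial_tW\|_\tau ,
\]
and $\|\partial_tW\|_\tau\le C\|\nabla W\|_\tau+\|\int\psi H\,\dd v\|_\tau$. Differentiating the powers of $\tau$ in $\mathcal I$ costs at most $C\e\tau'\|\nabla f\|_\nu\|\nabla W\|_\tau\le C\e\D$. The lemma follows from Young's inequality when $c_1$ is small.
\end{proof}

\begin{proposition}\label{energy}
Let $\kappa,\delta_0,\e_0$ be small and assume \eqref{pri}. There is a functional $\widetilde\E$ with $c\E\le\widetilde\E\le C\E$ such that
\begin{equation}\label{en}
\ddt\widetilde\E+c\D\lesssim a(t)(\delta^2+\E)+\e\tau^{-3}\E^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. Estimate of $W$.}
The moments of \eqref{rem2} are
\begin{equation}\label{W}
\partial_tW+\sum_{j=1}^3\partial_j(A_jW)+\int\psi\,v\cdot\nabla g\,\dd v+K^{-1/2}(0,\nabla JW_0,0)=\int\psi(\mathcal F-\mathfrak r)\,\dd v,
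\end{equation}
where $A_j=(\int v_j\psi\otimes\psi M_U\dd v)A_0$. The matrices $A_0A_j$ are symmetric. Apply $Z^\alpha$, multiply by $A_0Z^\alpha W$, integrate, and sum over $|\alpha|\le8$.

The derivatives of $A_0$ and $A_j$, and the commutators $[Z^\alpha,A_j]\partial_jW$, contribute $\lesssim a\E$ by \eqref{coef}. So does replacing $A_0$ by $I$ in the field term, since $\nabla J$ is bounded. The first component of \eqref{W} is $\partial_tW_0+\sqrt K\,\nabla\cdot W'=-\int\mathfrak r\,\dd v$. Therefore
\[
K^{-1/2}\int\nabla JZ^\alpha W_0\cdot Z^\alpha W'=K^{-1}\int JZ^\alpha W_0\;Z^\alpha\Big(\partial_tW_0+\int\mathfrak r\,\dd v\Big).
\]
The commutator of $Z^\alpha$ with $\partial_t$ costs at most
\[
C\frac{\tau'}\tau\sum_{\alpha\ne0}\|Z^\alpha W\|^2\le C\tau\tau'\|\nabla W\|_\tau^2\le C\kappa\D .
\]
In the term containing $g$, we replace $A_0$ by $I$. After an integration by parts, the error is $\lesssim\delta\|\nabla W\|_\tau\|g\|_\nu+a\E\lesssim\RR$. By \eqref{coef} and \eqref{F}, the terms containing $\mathfrak r$ or $\mathcal F$ are at most
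\[
C_\kappa\big\{\delta a\E^{1/2}+\delta a\E+(\e\tau^{-3})^{1/2}\D^{1/2}\E\big\}\le\kappa\D+C_\kappa\RR .
\]
We conclude that
\begin{equation}\label{e1}
\frac12\ddt\E_1+\mathcal C\le C\kappa\D+C_\kappa\RR,
\end{equation}
where
\[
\E_1=\sum_{|\alpha|\le8}\int\big(A_0Z^\alpha W\cdot Z^\alpha W+K^{-1}|J^{1/2}Z^\alpha W_0|^2\big),\qquad
\mathcal C=\sum_{|\alpha|\le8}\int\la v\cdot\nabla Z^\alpha g,Z^\alpha\PP f\ra\,\dd x .
\]

\textbf{Step 2. Estimate of $g$.}
Apply $\PP_U^\perp$ to \eqref{rem}. Since $\PP_U^\perp\chi_U=0$ and $\PP_U^\perp\nabla_vM_U=0$, we obtain
\begin{equation}\label{g}
\begin{aligned}
\T g+\frac1\e L_Ug={}&\PP_U(v\cdot\nabla g)-\sum_j\PP_U^\perp(v_j\chi_U)\cdot\partial_jW\\
&-\PP_U^\perp(\T\chi_U)\cdot W+\e\nabla\varphi\cdot\nabla_v\G+\PP_U^\perp\mathcal S .
\end{aligned}
\end{equation}
The first two terms of the second line are bounded in $\|\cdot\|_{1/\nu}$ by the right side of \eqref{F}. Hence that line is negligible. Replacing $U$ by $0$ on the right of the first line makes an error of norm $\lesssim\delta(\|\nabla g\|_\nu+\|\nabla W\|_\tau)$, which is negligible by \eqref{basic}. What remains is
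\[
H_0=\PP(v\cdot\nabla g)-\PP^\perp(v\cdot\nabla\PP f).
\]
This is a polynomial in $v$ times $\M$, and its coefficients have norm at most $C(\|\nabla g\|_\nu+\|\nabla W\|_\tau)$. In $(H_0,g)_X$, discard the terms with $\beta\ne0$ and replace $w$ by $1$. Since $\ell\le\kappa$ and $|w-1|\le2\kappa\la v\ra^2w$, the error is at most
\[
C\kappa\big(\|\nabla g\|_\nu+\|\nabla W\|_\tau\big)\|g\|_\nu\le C\kappa\D+C_\kappa\RR .
\]
As $g$ is microscopic, the resulting expression is $\sum_\alpha\int\la Z^\alpha H_0,Z^\alpha g\ra\dd x=\mathcal C$. Using \eqref{Q3}, \eqref{T} and \eqref{neg}, we get
\begin{equation}\label{e2}
\frac12\ddt\|g\|_X^2+\|g\|_\varrho^2+\frac c\e\|g\|_\nu^2-\mathcal C\le C\kappa\D+C_\kappa\RR .
\end{equation}

\textbf{Step 3. Estimate of $f^\sharp$.}
Applying $\frac\e\tau Z$ to \eqref{rem} gives
\begin{gather*}
\T f^\sharp+\frac1\e L_Uf^\sharp=\mathcal K+\frac2\tau Q(ZM_U,f)+\frac\e\tau Z(\nabla\varphi\cdot\nabla_vF^a)+\frac\e\tau Z\mathcal S,\\
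\mathcal K=\Big(\frac\tau\ell\nabla^2\phi^\e f_v^\sharp,\ -\frac\ell\tau f_x^\sharp+\Big(\log\frac\ell\tau\Big)'f_v^\sharp\Big).
\end{gather*}
By \eqref{Q2} and Lemma~\ref{field},
\[
\big\|\tfrac1\tau Q(ZM_U,f)\big\|_{1/\nu}\lesssim(\delta a+\ell/\tau)\|f\|_\nu,\qquad
\big\|\tfrac\e\tau Z(\nabla\varphi\cdot\nabla_vF^a)\big\|_{1/\nu}\lesssim\e\|\nabla W\|_\tau .
\]
Both terms are negligible, by \eqref{basic} and $\e\ell^2\tau^{-2}\le a$.

By \eqref{nut}, the terms of $(\mathcal K,f^\sharp)_X$ without $\varphi$ are $\lesssim\e^{1/15}\D$. The others involve $\e\ell^{-1}\tau\,Z^\alpha\nabla^2\varphi\,Z^If_v^\sharp$ with $|\alpha|+|I|\le8$. If $|\alpha|\le5$, we use $\|\tau Z^\alpha\nabla^2\varphi\|_{L^\infty}\le C\tau^{-3/2}\|\nabla\varphi\|_\tau$. If $|\alpha|\ge6$, then $|I|\le2$, and we use $\sup_x|\tau wZ^If_v^\sharp|_1\le C\tau^{-3/2}\|f\|_X$. In both cases Lemma~\ref{field} bounds the contribution by the left side of \eqref{cubic}. Hence
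\begin{equation}\label{e3}
\frac12\ddt\|f^\sharp\|_X^2+\|f^\sharp\|_\varrho^2+\frac c\e\|\PP^\perp f^\sharp\|_\nu^2\le C\kappa\D+C_\kappa\RR .
\end{equation}

\textbf{Step 4. Conclusion.}
Let $\widetilde\E=\frac12(\E_1+\|g\|_X^2+\|f^\sharp\|_X^2)+c_2\mathcal I$, with $c_2$ small and independent of $\kappa$. The term $\mathcal C$ cancels in the sum of \eqref{e1}, \eqref{e2} and \eqref{e3}. The moments $\int\psi\nabla_vf\,\dd v$ are linear combinations of the components of $W$, so
\[
\e^{-1}\|\PP f^\sharp\|_\nu^2\le C\e\|\nabla W\|_\tau^2+C\e\ell^2\tau^{-2}\|W\|_\tau^2\le C\e\|\nabla W\|_\tau^2+Ca\E .
\]
With Lemma~\ref{macro} this gives $\ddt\widetilde\E+c\D\le C\kappa\D+C_\kappa\RR$. Fix $\kappa$ with $C\kappa\le c/4$. Then choose $\delta_0$ and $\e_0$ so that $C_\kappa(\delta_0+\e_0^{1/60})\le c/4$. This proves \eqref{en}.
\end{proof}

\section{\texorpdfstring{$W^{1,\infty}_{x,v}$}{Pointwise} Estimates for the Remainder}\label{s4}

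Since $\ell\to0$, a bound for $\E$ does not directly give a uniform pointwise bound. We make up for this loss by showing that $g$ becomes small.

\begin{proposition}\label{infty}
Suppose that $\E\le E_0$ on $[0,T]$, and that $\e$ is small in terms of $E_0$. Then $\|f/\sqrt\M\|_{W^{1,\infty}_{x,v}}$ is bounded on $[0,T]$ by a constant independent of $\e$ and $T$.
\end{proposition}

\begin{proof}
Here implicit constants may depend on $E_0$. The part $\chi_U\cdot W$ is bounded by \eqref{sob}, so we consider $g$.

\textbf{Step 1. A lower-order estimate.}
Define $\|\cdot\|_Y$ and $\|\cdot\|_{Y,m}$ like $\|\cdot\|_X$ and $\|\cdot\|_m$, with $|I|\le7$ and with $w^{1/2}$ in place of $w$. Lemma~\ref{coll} holds for these norms with the same proof, because one factor now has at most three derivatives. In \eqref{comm} only $\|\nabla\varphi\|_{H^7_\tau}\le C\tau^{-1}\|\varphi\|_\tau$ occurs, and $\e\tau^{-5/2}\lesssim(1+t)^{-1}$. So by \eqref{nut} all transport errors are $\lesssim\e^{1/15}\|g\|_{Y,\tnu}^2$.

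We have $\|\nabla W\|_{H^7_\tau}+\|\nabla g\|_Y\lesssim\tau^{-1}$. With the analogue of \eqref{S}, this bounds the right side of \eqref{g} in $\|\cdot\|_{Y,1/\nu}$ by a multiple of $\tau^{-1}+\e^{-1/2}\|g\|_{Y,\nu}$. Pairing \eqref{g} with $g$ in $Y$ yields
\begin{equation}\label{Y}
\ddt\|g\|_Y^2+\frac c\e\|g\|_{Y,\nu}^2\lesssim\e\tau^{-2}.
\end{equation}

\textbf{Step 2. Decay of $g$.}
Let $m=(1+t)^{1/3}$. We have $m\nu\ge1$ where $\la v\ra^3\le m$, and $w^{-1}\lesssim m^{-6}$ elsewhere. Thus $\|g\|_Y^2\le m\|g\|_{Y,\nu}^2+C_\kappa m^{-6}E_0$, and \eqref{Y} becomes
\[
\ddt\|g\|_Y^2+\frac c{\e m}\|g\|_Y^2\lesssim\frac b{\e m},\qquad b=\e^2m\tau^{-2}+m^{-6}.
\]
Here $b(0)\ge1$, and $|b'|\le2b/(1+t)\le cb/(2\e m)$. By comparison, $\|g\|_Y^2\lesssim b$. The Sobolev embedding in $\mathbb R^6$ and \eqref{tau} now give
\[
\|g/\sqrt\M\|_{W^{1,\infty}_{x,v}}^2\lesssim\tau^{-3}\ell^{-5}\|g\|_Y^2\lesssim\e^2(1+t)^2\tau^{-5}+m^{-1}\lesssim1.\qedhere
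\]
\end{proof}

\section{Proof of the Main Results}\label{s5}

\begin{proof}[\bf The proof of Theorems~\ref{t1} and~\ref{t2}]
Proposition~\ref{fluid} provides $V^0$ and $V^\e$. At $t=0$ we have $f=f^{\rm in}+\e^{-1}(M_{V^{\rm in}}-M_U)-\G$. Hence $\E(0)\lesssim R^2+\delta^2$. By Lemma~\ref{local}, the solution exists as long as \eqref{pri} holds.

Let $C_\kappa$ be large and put $y=(\delta^2+\widetilde\E)\exp(-C_\kappa\int_0^ta)$. Since $\int_0^\infty a\lesssim1$, \eqref{en} gives $y'\le C_1\e\tau^{-3}y^2$, with $C_1$ independent of $\e$, $\delta$ and $R$. By \eqref{tau}, $y(t)\le2y(0)$ whenever
\[
C_1\,y(0)\min\{\e t,2/\kappa\}\le\tfrac12 .
\]
If $R\le\delta_0$ and $\delta_0$ is small, this condition holds for all $t$. For general $R$ it holds when $t\le c_*(1+R)^{-2}\e^{-1}$. In both cases $\E(t)\lesssim R^2+\delta^2$. For small $\e$ this improves \eqref{pri}. By continuity, the solution exists and satisfies this bound on the whole interval.

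It remains to write
\[
F^\e-\mu=(M_{V^\e+\e V_1}-M_{V^0})+\e\G+\e f,\qquad \phi^\e-\phi_0=\phi[n]-\phi[\rho_0-1]+\e\varphi .
\]
The bounds \eqref{main1} and \eqref{main2} follow from \eqref{fl1}, \eqref{fl2}, Lemmas~\ref{field} and~\ref{pois}, and Proposition~\ref{infty}.
\end{proof}

\begin{proof}[\bf The proof of Theorem~\ref{t3}]
For $V=(n,u)$ small in $H^2$ and $\phi=\phi[n]$, let
\[
\mathcal H(V)=\int\Big\{\frac12(1+n)|u|^2+\int_0^n\mathfrak h+\frac12|\nabla\phi|^2+(\phi-1)e^\phi+1\Big\}\dd x .
\]
Then $\mathcal H(V)$ is comparable to $\|V\|^2$. Its $L^2$ gradient is $\big(\frac12|u|^2+\mathfrak h(n)+\phi,\,(1+n)u\big)$, so $\mathcal H$ is Lipschitz for the $L^2$ distance. Along \eqref{dep} the terms without $\e$ cancel, and
\[
\ddt\mathcal H(V^\e)=-\e\int\Big\{\nabla\big(\tfrac12|u|^2+\mathfrak h(n)+\phi\big)\cdot d\nabla n+\nabla((1+n)u):d\nabla u\Big\}\le-c\e\|\nabla V^\e\|^2 .
\]
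Indeed, the first factors differ from $q^2\nabla n$ and $\nabla u$ by $O(\delta\|\nabla V^\e\|)$ in $L^2$. By \eqref{fl1},
\[
\|V^\e\|^2\le\|V^\e\|_{\dot H^{-1}}\|\nabla V^\e\|\le\|\nabla V^\e\| .
\]
Therefore $\mathcal H'\le-c\e\mathcal H^2$, and $\mathcal H(V^\e(t))\le\mathcal H_0/(1+c\e t\mathcal H_0)$ with $\mathcal H_0=\mathcal H(V^{\rm in})$. On the other hand $\mathcal H(V^0(t))=\mathcal H_0$. Consequently
\[
\|V^\e(t)-V^0(t)\|\ge c\,\mathcal H_0^2\min\{1,\e t\}.
\]
The map $U\mapsto M_U\in L^2_v$ has an injective differential at $0$, so $\|M_{V^\e}-\mu\|\ge c\|V^\e-V^0\|$. Finally $\|F^\e-M_{V^\e}\|=O(\e)$ by the preceding proof.
\end{proof}

\appendix
\section{Estimates on the Time-Dependent Approximate Solution}\label{appA}

Let $\sigma=16/15$, $c_s^2=\frac53K$, $p=|\nabla|q$ and $\sD=-d\Delta$. For $\lambda\in2^{\mathbb Z}$, $h_\lambda=P_\lambda h$ denotes the Littlewood--Paley piece at frequency $\lambda$. The first lemma adapts estimates of \cite{GP}, where $c_s=1$.

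\begin{lemma}\label{lin}
It holds that
\begin{equation}\label{disp}
\|e^{-itp}h_\lambda\|_{L^{10}}\le C\lambda^{4/5}\la\lambda\ra^{8/5}\la t\ra^{-\sigma}\|h_\lambda\|_{L^{10/9}}
\le C\lambda^{11/10}\la\lambda\ra^{8/5}\la t\ra^{-\sigma}\|h\|_{L^1}.
\end{equation}
If $\xi_0=\xi_1+\xi_2$, then for all choices of signs
\begin{equation}\label{phase}
|p(\xi_0)\pm p(\xi_1)\pm p(\xi_2)|\ge c|\xi_0||\xi_1||\xi_2|\,\la\max_j|\xi_j|\ra^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
For $p(r)=rq(r)$ with $q^2=c_s^2+(1+r^2)^{-1}$, one computes
\[
p'=\frac{c_s^2+(1+r^2)^{-2}}q,\qquad p''=\frac{r\,[c_s^2(r^2+1)(r^2-3)-3]}{(1+r^2)^4q^3}.
\]
Thus $p'$ lies between two positive constants, and $p''$ has exactly one positive zero $r_0$, which is simple. Away from $r_0$, $|p''|$ is comparable to $r\la r\ra^{-4}$. The kernel of $e^{-itp}P_\lambda$ is a constant times
\[
\int_0^\infty e^{-itp(r)}\frac{\sin(r|x|)}{r|x|}\,\theta(r/\lambda)\,r^2\dd r,\qquad \theta\in C_c^\infty(0,\infty).
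\]
We claim that it is $O(\lambda\la\lambda\ra^2\la t\ra^{-4/3})$. This is trivial for $|t|\le1$, so let $|t|\ge1$.

If $|x|\le\frac12|t|\inf p'$, write $\frac{\sin(r|x|)}{r|x|}=\frac12\int_{-1}^1e^{ir|x|s}\dd s$ and integrate by parts twice in $r$. This gives $O(\lambda^3\la\lambda t\ra^{-2})$, which suffices. Otherwise expand the sine into exponentials. Away from $r_0$, van der Corput's lemma gives
\[
C\lambda|t|^{-1}\min\big\{\lambda,(|t|\lambda\la\lambda\ra^{-4})^{-1/2}\big\}\le C\lambda\la\lambda\ra^{4/3}|t|^{-4/3}.
\]
Near $r_0$, its third-derivative version gives $C|t|^{-4/3}$. This proves the claim. Interpolation with the $L^2$ bound, and Bernstein's inequality, yield \eqref{disp}.

Let $r_1\le r_2\le r_3\le r_1+r_2$ be the three lengths $|\xi_j|$. Since $p$ increases and $q$ decreases, the left side of \eqref{phase} is at least
\[
p(r_1)+p(r_2)-p(r_1+r_2)\ge r_1\big(q(r_1)-q(r_1+r_2)\big)\ge c\,r_1r_2^2\la r_1\ra^{-2}\la r_2\ra^{-2}.\qedhere
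\]
\end{proof}

Define
\[
\|h\|_\sA=\sum_\lambda\lambda^{-11/10}\la\lambda\ra^{15}\|h_\lambda\|,\qquad
\|h\|_{\sB_t^k}=\sup_{t'\in\mathbb R}\sup_\lambda\,\la t+t'\ra^\sigma\lambda^{-4/5}\la\lambda\ra^k\|e^{-it'p}h_\lambda\|_{L^{10}}.
\]
By \eqref{disp},
\begin{equation}\label{emb}
\|h\|_{\sB_0^5}\le C\|h\|_{W^{7,10/9}},\qquad \big\||\nabla|h\big\|_{\sB_0^5}\le C\|h\|_{W^{8,1}} .
\end{equation}
The operator $e^{-i(t-s)p}$ is an isometry from $\sB_s^k$ to $\sB_t^k$. By Mikhlin's theorem, $e^{-\e t\sD}$ is bounded on $L^{10}$ uniformly in $\e t\ge0$. Since $\la\cdot\ra^{-\sigma}*\la\cdot\ra^{-\sigma}\le C\la\cdot\ra^{-\sigma}$, it follows that
\begin{equation}\label{duh}
\Big\|\int_0^te^{-(t-s)(ip+\e\sD)}H(s)\,\dd s\Big\|_{\sB_t^k}\le C\min\Big\{\int_0^t\|H(s)\|_{\sB_s^k}\dd s,\ \sup_{s\le t}\la s\ra^\sigma\|H(s)\|_{\sB_0^k}\Big\}.
\end{equation}

For an irrotational $V=(n,u)$, put $z=qn-i|\nabla|^{-1}\nabla\cdot u$. Then $n=q^{-1}\operatorname{Re}z$ and $u=\nabla|\nabla|^{-1}\operatorname{Im}z$. Bernstein's inequality gives
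\begin{equation}\label{dec}
\|V\|_{L^{10}}+\|V\|_{W^{k-2,\infty}}\le C\la t\ra^{-\sigma}\|z\|_{\sB_t^k},\qquad k=3,5 .
\end{equation}
With $\phi=\phi[n]$, the system \eqref{dep} becomes
\begin{equation}\label{z}
(\partial_t+ip+\e\sD)z=\N:=-q\nabla\cdot(nu)-i|\nabla|\big\{\tfrac12|u|^2+\mathfrak h(n)-c_s^2n-J(e^\phi-1-\phi)\big\}.
\end{equation}
Write $\N=\N_2+\N_3$, where
\[
\N_2=-q\nabla\cdot(nu)-\tfrac i2|\nabla|\big\{|u|^2+\mathfrak h''(0)n^2-J((Jn)^2)\big\}.
\]
Let $z^+=z$ and $z^-=\bar z$. Decompose both factors and the output dyadically, and put the factor of higher frequency first. Then $\N_2=\N_2(z,z)$, where the real-bilinear map $\N_2(z_1,z_2)$ is a finite sum of series
\begin{equation}\label{para}
\sum_{\lambda_2\le\lambda_1,\ \lambda_0\le C\lambda_1}\lambda_0\,T_0\big(T_1z_1^\pm\cdot T_2z_2^\pm\big).
\end{equation}
Each $T_j$ is $P_{\lambda_j}$ composed with convolution by a kernel of uniformly bounded $L^1$ norm. Let $B(z_1,z_2)$ be obtained by dividing the symbol of each term by $i\Phi$, where $\Phi=p(\xi_0)\mp p(\xi_1)\mp p(\xi_2)$. Thus
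\begin{equation}\label{hom}
ipB(z_1,z_2)-B(ipz_1,z_2)-B(z_1,ipz_2)=\N_2(z_1,z_2).
\end{equation}

\begin{lemma}\label{bil}
For all $t\ge0$, it holds that
\begin{equation}\label{B}
\|B(z_1,z_2)\|_{\sB_0^5}\le C\|z_1\|_\sA\|z_2\|_\sA,\qquad
\|B(z_1,z_2)\|_{\sB_t^5}\le C\|z_1\|_\sA\big(\|z_2\|_\sA+\|z_2\|_{\sB_t^3}\big).
\end{equation}
The second bound also holds for $B(\sD z_1,z_2)$, $B(z_1,\sD z_2)$ and $\sD B(z_1,z_2)$, with $\|\Delta z_1\|_\sA$ in place of $\|z_1\|_\sA$.
\end{lemma}

\begin{proof}
There is a function $\varkappa$ with $|\varkappa(s)|\le C\la s\ra^{-2}$ and $\int\varkappa(s)e^{isy}\dd s=1/(iy)$ for $|y|\ge1$. Indeed, a smooth extension of $1/(iy)$ to $\mathbb R$ differs from $1/(1+iy)=\int_{-\infty}^0e^{s+isy}\dd s$ by a function in $W^{2,1}$.

Fix a term of \eqref{para}, and let $\Lambda=c\lambda_0\lambda_1\lambda_2\la\lambda_1\ra^{-4}$. By \eqref{phase} we may assume $\Lambda\le\min\{1,|\Phi|\}$ on its support. The corresponding term of $B$ is then
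\[
\frac{\lambda_0}\Lambda\int_{\mathbb R}\Lambda\varkappa(\Lambda s)\,e^{isp}H(s)\,\dd s,\qquad
H(s)=T_0\big(T_1(e^{-isp}z_1)^\pm\cdot T_2(e^{-isp}z_2)^\pm\big).
\]
Put $\Pi=(\lambda_0\lambda_1\lambda_2)^{11/10}\la\lambda_1\ra^{-13}$. The $L^2\times L^2\to L^1$ estimate and \eqref{disp} give
\begin{equation}\label{b1}
\|e^{-i(t'-s)p}H(s)\|_{L^{10}}\le C\Pi\la t'-s\ra^{-\sigma}\|z_1\|_\sA\|z_2\|_\sA .
\end{equation}
Alternatively, use Bernstein's inequality from $L^2$ to $L^{10}$ on the output, which costs $\lambda_0^{6/5}$. Put the first factor in $L^2$ and the second in $L^\infty$, where it is at most $C\lambda_2^{11/10}\la t+s\ra^{-\sigma}\|z_2\|_{\sB^3_t}$. This gives
\begin{equation}\label{b2}
\|e^{-i(t'-s)p}H(s)\|_{L^{10}}\le C\Pi\la t+s\ra^{-\sigma}\|z_1\|_\sA\|z_2\|_{\sB_t^3}.
\end{equation}
For the first bound in \eqref{B} we use \eqref{b1} and
\[
\int\Lambda\la\Lambda s\ra^{-2}\la t'-s\ra^{-\sigma}\dd s\le C\Lambda^{1-\sigma}\la t'\ra^{-\sigma},
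\]
which follows by splitting at $|s|=|t'|/2$. For the second we use the smaller of \eqref{b1} and \eqref{b2}, noting that $\max\{\la t'-s\ra,\la t+s\ra\}\ge\frac12\la t+t'\ra$. In both cases it remains to sum
\[
\lambda_0^{-4/5}\la\lambda_0\ra^5\,\lambda_0\Lambda^{-\sigma}\Pi\le C\lambda_0^{7/30}(\lambda_1\lambda_2)^{1/30}\la\lambda_1\ra^{-3},
\]
and this series converges over the range in \eqref{para}. The operator $\sD$, in any position, adds a factor at most $C\lambda_1^2$. This proves the last assertion.
\end{proof}

\begin{proposition}\label{fluid}
Assume \eqref{data1}, with $\kappa$ and $\delta_0$ small. For $0\le\e\le1$, the system \eqref{dep} has a unique global irrotational solution in $C([0,\infty);H^{400})$, and
\begin{gather}
\|V^\e\|_{H^{400}_\tau}+\|V^\e\|_{\dot H^{-1}}\lesssim\delta,\qquad \|(V^\e,\phi[n])\|_{W_\tau^{16,\infty}}\lesssim\delta\la t\ra^{-51/50},\label{fl1}\\
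\|V^\e-V^0\|_{H^{15}}\lesssim\delta\min\{1,\e t\},\qquad \|V^\e-V^0\|_{W^{1,\infty}}\lesssim\delta\,\e t\la t\ra^{-16/15}.\label{fl2}
\end{gather}
\end{proposition}

\begin{proof}
Local existence is classical. For $\e>0$ the system is semilinear parabolic, and for $\e=0$ it is symmetrizable hyperbolic with a lower-order nonlocal term. The condition $\nabla\times u=0$ is preserved. Put
\[
\Theta(T)=\sup_{t\le T}\big(\|V\|_{H_\tau^{400}}+\|z\|_\sA+\|z\|_{\sB_t^5}\big).
\]
By Bernstein's inequality and \eqref{emb}, $\Theta(0)\lesssim\delta$. The products in \eqref{z} belong to $W^{8,1}$, and \eqref{emb} holds with regularity to spare. So Duhamel's formula shows that $\Theta$ is finite and continuous. We prove that $\Theta\lesssim\delta+\Theta^2$ while $\Theta$ is small.

\textbf{Step 1. Energy estimate.}
Write $\nabla\frac12|u|^2=u\cdot\nabla u$ and use the energy
\[
E=\sum_{|\alpha|\le400}\int\big\{\mathfrak h'(n)|Z^\alpha n|^2+(1+n)|Z^\alpha u|^2+|J^{1/2}Z^\alpha n|^2\big\}\dd x .
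\]
The first two weights symmetrize the local terms. The homogeneous Moser inequalities bound the commutators by $C\|\nabla V\|_{L^\infty}\|V\|_{H_\tau^{400}}$. The linear field term is handled by
\[
\int Z^\alpha u\cdot\nabla JZ^\alpha n=\int JZ^\alpha n\;Z^\alpha\big(\partial_tn+\nabla\cdot(nu)+\e\sD n\big).
\]
The nonlinear field terms contribute $O(\|V\|_{L^\infty}E)$, because $\nabla J$ is bounded on $L^2$. After one integration by parts, the damping contributes at least $c\e\|\nabla V\|^2_{H_\tau^{400}}-C\|\nabla V\|_{L^\infty}E$. This absorbs the term $C\tau\tau'\|\nabla V\|^2_{H_\tau^{400}}$ from $[\partial_t,Z^\alpha]$ when $\kappa$ is small. Thus $E'\le C\|V\|_{W^{2,\infty}}E$, and \eqref{dec} gives $\|V\|_{H^{400}_\tau}\lesssim\delta$.

\textbf{Step 2. Estimate in $\sA$.}
The products in \eqref{z} are bounded in $L^{5/3}\cap H^{15}$ by $C\|V\|_{L^{10}\cap L^\infty}\|V\|_{H^{15}}$. For $\lambda\le1$, the derivative in front of them and Bernstein's inequality gain $\lambda^{13/10}$. Also $\N_3=-i|\nabla|\mathcal C_3$, with
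\[
\mathcal C_3=\mathfrak h(n)-c_s^2n-\tfrac12\mathfrak h''(0)n^2-J\big\{e^\phi-1-\phi-\tfrac12\phi^2+\tfrac12(\phi-Jn)(\phi+Jn)\big\}.
\]
Moser's inequalities give $\|\mathcal C_3\|_{W^{8,1}}\le C\|V\|_{L^\infty}\|V\|_{H^8}^2$. Hence
\begin{equation}\label{Nest}
\|\N\|_\sA+\|\N_3\|_{\sB_0^5}\lesssim\|V\|_{L^{10}\cap L^\infty}\|V\|_{H^{15}}\lesssim\la t\ra^{-\sigma}\Theta^2 .
\end{equation}
From \eqref{z}, $\ddt\|z_\lambda\|+c\e\lambda^2\|z_\lambda\|\le\|\N_\lambda\|$. Summing over $\lambda$ yields
\begin{equation}\label{max}
\sup_{t\le T}\|z\|_\sA+\e\int_0^T\|\Delta z\|_\sA\,\dd t\lesssim\delta+\Theta^2 .
\end{equation}

\textbf{Step 3. Decay.}
By \eqref{hom}, $y=z-B(z,z)$ solves
\begin{equation}\label{nf}
(\partial_t+ip+\e\sD)y=\big\{\N_3-B(\N,z)-B(z,\N)\big\}+\e\big\{B(\sD z,z)+B(z,\sD z)-\sD B(z,z)\big\}.
\end{equation}
By Lemma~\ref{bil} and \eqref{Nest}, the first brace is $\lesssim\la t\ra^{-\sigma}\Theta^2$ in $\sB_0^5$. The second is $\lesssim\Theta\|\Delta z\|_\sA$ in $\sB_t^5$. Now \eqref{duh}, \eqref{max} and \eqref{B} give $\|z\|_{\sB_t^5}\lesssim\delta+\Theta^2$.

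So the solution is global and $\Theta\lesssim\delta$. The $\dot H^{-1}$ bound follows from the bound in $\sA$. The second bound in \eqref{fl1} follows by interpolation between $L^\infty$ and $W_\tau^{398,\infty}\supset H^{400}_\tau$, since $\frac{16}{15}(1-\frac{16}{398})>\frac{51}{50}$.

\textbf{Step 4. Comparison with $\e=0$.}
A tilde denotes a quantity for $\e$ minus the same quantity for $\e=0$. We now regard $-\e\sD V^\e$ as a force. Use the energy of Step~1 for $\widetilde V$, with $15$ derivatives and $\tau=1$. By \eqref{fl1}, its square root $\widetilde e$ satisfies $\widetilde e\,'\lesssim\delta\la t\ra^{-51/50}\widetilde e+\e\delta$. Thus $\|\widetilde V\|_{H^{15}}\lesssim\delta\e t$, which proves the first bound in \eqref{fl2}.

Let $\widetilde\Theta=\sup_{t\le T}(\|\widetilde V\|_{H^{15}}+\|\widetilde z\|_\sA+\|\widetilde z\|_{\sB_t^3})$. The product estimates of Step~2, applied to differences, give
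\[
\|\widetilde\N\|_\sA+\|\widetilde\N_3\|_{\sB_0^5}\lesssim\delta\big(\|\widetilde V\|_{L^{10}\cap L^\infty}+\la t\ra^{-\sigma}\|\widetilde V\|_{H^{15}}\big)\lesssim\delta\la t\ra^{-\sigma}\widetilde\Theta .
\]
Moreover
\[
\|\sD z^\e\|_\sA+\|\sD z^\e\|_{\sB_t^3}\lesssim\|V^\e\|_{H^{17}}+\|z^\e\|_{\sB^5_t}\lesssim\delta .
\]
Hence $\|\widetilde z\|_\sA\lesssim\delta\e T+\delta\widetilde\Theta$. By \eqref{nf}, $(\partial_t+ip)\widetilde y$ is the sum of two terms. One is the difference of the first braces, which is $\lesssim\delta\la t\ra^{-\sigma}\widetilde\Theta$ in $\sB_0^3$. The other is
\[
\e\big\{B(\sD z^\e,z^\e)+B(z^\e,\sD z^\e)-\sD z^\e\big\},
\]
which is $\lesssim\e\delta$ in $\sB_t^3$. We have $\widetilde y(0)=0$ and $\widetilde z=\widetilde y+B(\widetilde z,z^\e)+B(z^0,\widetilde z)$. So \eqref{duh} and \eqref{B} give $\widetilde\Theta\lesssim\delta\e T+\delta\widetilde\Theta$, and therefore $\widetilde\Theta\lesssim\delta\e T$. The last bound follows from \eqref{dec} at $t=T$.
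\end{proof}

The transport coefficients in \eqref{app} are
\begin{equation}\label{eta}
\eta_1=\frac1K\la L^{-1}\Xi_1,\Xi_1\ra,\quad \eta_2=\frac16\la L^{-1}\Xi_2,\Xi_2\ra,\qquad \Xi_1=v_1v_2\M,\quad \Xi_2=v_1\Big(\frac{|v|^2}K-5\Big)\M .
\end{equation}
They are positive by \eqref{gap}.

\begin{lemma}\label{res}
The bounds \eqref{coef} hold.
\end{lemma}

\begin{proof}
The operators $q^{-2}=c_s^{-2}\{1-(1+c_s^2-c_s^2\Delta)^{-1}\}$ and $d$ are convolutions with finite measures. So the first line of \eqref{coef} follows from \eqref{dep} and \eqref{fl1}.

Let $\T^a=\partial_t+v\cdot\nabla_x-\nabla\phi^a\cdot\nabla_v$. The definition of $\G$ gives $\PP_U^\perp\T^aM_U=-L_U\G$. Therefore
\begin{equation}\label{r}
\mathfrak r=\partial_UM_U\cdot\big(\e^{-1}\mathfrak E(U)+\mathfrak V\big)+\big\{\partial_t\G+\PP_U^\perp(v\cdot\nabla\G)-\nabla\phi^a\cdot\nabla_v\G-Q(\G,\G)\big\},
\end{equation}
where $\partial_UM_U\cdot\mathfrak E(U)=\PP_U\T^aM_U$ and $\partial_UM_U\cdot\mathfrak V=\PP_U(v\cdot\nabla\G)$. The brace is microscopic. The operator $\mathfrak E$ is the full Euler--Poisson operator: with $\rho=1+n$,
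\[
\mathfrak E(n,u,S)=\Big(\partial_tn+\nabla\cdot(\rho u),\ \partial_tu+u\cdot\nabla u+\frac{\nabla(K\rho^{5/3}(1+S))}\rho+\nabla\phi^a,\ \partial_tS+u\cdot\nabla S\Big).
\]
The Chapman--Enskog computation shows that the part of $\mathfrak V$ that is linear in $U=(n,u,S)$ equals
\[
-\big(0,\ \eta_1(\Delta u+\tfrac13\nabla\nabla\cdot u),\ \eta_2\Delta(S+\tfrac23n)\big).
\]

From now on $(n,u)=V^\e$ again. Write $\equiv$ for equality up to two kinds of terms: those at least quadratic in $V^\e$, and $\e$ times a bounded multiplier applied to $\nabla^3V^\e$. These terms involve at most four derivatives of $V^\e$. By \eqref{fl1}, their $H^9_\tau$ norms are $\lesssim\delta\la t\ra^{-51/50}$ and $\lesssim\delta\e\tau^{-3}$ respectively.

We have $\mathfrak E(V^\e)=\e d\Delta V^\e$ and $\nabla\nabla\cdot u=\Delta u$. By \eqref{dep}, $\partial_tu_1\equiv d\Delta u$ and $\partial_tS_1\equiv\frac23\eta_2\Delta n$. Hence
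\begin{align*}
\e^{-1}\mathfrak E(U)&\equiv d\Delta V^\e+\big(\nabla\cdot u_1,\ \partial_tu_1+K\nabla S_1,\ \partial_tS_1\big)\\
&\equiv\big(0,\ (2d-\tfrac23K\eta_2q^{-2})\Delta u,\ \tfrac23\eta_2\Delta n\big)
=\big(0,\ \tfrac43\eta_1\Delta u,\ \tfrac23\eta_2\Delta n\big)\equiv-\mathfrak V .
\end{align*}
This proves the bound for $\int\psi\mathfrak r\,\dd v$.

The brace in \eqref{r} is a sum of terms $b\pi(U)$. Up to quadratic terms, each $b$ is linear in derivatives of $V^\e$ of orders two to four. So $\|b\|_{H^9_\tau}\lesssim\delta\tau^{-2}$. Since $a\le2\tau^{-2}$, the last bound in \eqref{coef} follows.
\end{proof}

\section{Other Preliminary Lemmas}\label{appB}

We use the classical coercivity of the linearized operator; see \cite{Grad} for $0\le\gamma\le1$ and \cite{Guo03} for $-3<\gamma<0$:
\begin{equation}\label{gap}
\la Lh,h\ra\ge c\,|\PP^\perp h|_\nu^2 .
\end{equation}
The next lemma is a variant of the estimates in \cite{Guo03,DYZ}.

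\begin{lemma}
Let $-3<\gamma\le1$, and let $w=e^{\vartheta\la v\ra^2}$ with $0\le\vartheta\le1/(8K)$. It holds that
\begin{align}
|wQ(h_1,h_2)|_{1/\nu}\le{}&C\big(|wh_1|_1+\|\la v\ra^{-4}\M^{-1/2}wh_1\|_{L^\infty}\big)|wh_2|_\nu\notag\\
&+C|wh_1|_\nu\min\{|wh_2|_1,|wh_2|_\nu\},\label{Qv}\\
|wLh-L(wh)|_{1/\nu}\le{}&C\vartheta|wh|_\nu .\label{wL}
\end{align}
The bound \eqref{Qv} holds separately for each of the four terms of $Q$.
\end{lemma}

\begin{proof}
Put $\widetilde h_j=wh_j/\sqrt\M$. We have $w\le w'w_*'$, $\M'\M_*'=\M\M_*$ and $\int|v-v_*|^\gamma\M_*^{1/4}\dd v_*\le C\nu$. Apply the Cauchy--Schwarz inequality and the collisional changes of variables. The squared norm of each term is then at most
\[
C\iiint k\;\widetilde h_1(v_*)^2\,\widetilde h_2(v)^2\,\dd\omega\,\dd v_*\dd v,\qquad k=|v-v_*|^\gamma\M^{1/4}(y),
\]
where $y$ is one of $v,v_*,v',v_*'$. The point $y$ lies within distance $|v-v_*|$ of both $v$ and $v_*$.

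If $\gamma\ge0$, then $k\le C(\nu(v)+\nu(v_*))$ and $|\cdot|_1\le|\cdot|_\nu$. If $\gamma<0$ and $|v-v_*|\ge1$, then $\la v\ra\le C\la y\ra|v-v_*|$, so $k\le C\nu(v)$. If $\gamma<0$ and $|v-v_*|\le1$, then $k\le C|v-v_*|^\gamma\la v_*\ra^{-8}\nu(v)$, and the singularity is integrable. This proves \eqref{Qv}.

In $wLh-L(wh)$, the term containing $h(v)$ cancels. By conservation of energy, each other term is the corresponding term of $L(wh)$ with the extra factor $w(y)/w(v_*)-1$ in the integrand. Here $y$ is the argument of $\M$ in that term. This factor is at most $2\vartheta\la v_*\ra^2\la y\ra^2w(y)$ in absolute value. Since $\la v_*\ra^2\M_*^{1/2}\le C\M_*^{1/4}$, the previous argument applies with $\widetilde h_1=\vartheta\la v\ra^2w\sqrt\M$ and gives \eqref{wL}.
\end{proof}

\begin{lemma}\label{prof}
There is $\vartheta_0>0$ such that, for $U$ near $0$, the equation $L_U\pi_j=-\PP_U^\perp(v_j\partial_UM_U)$ has a unique microscopic solution with $|\pi_j|_\nu<\infty$, and $\pi_j$ is a profile. The class of profiles is closed under differentiation, multiplication by polynomials, $\PP_U$ and $Q$.
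\end{lemma}

\begin{proof}
By \eqref{Qv} and \eqref{wL}, $w(L_U+\PP)w^{-1}=L+\PP+O(\vartheta+|U|)$ as an operator from the norm $|\cdot|_\nu$ to the norm $|\cdot|_{1/\nu}$. By \eqref{gap} and the Lax--Milgram theorem, it is invertible for $0\le\vartheta\le2\vartheta_0$, if $\vartheta_0$ and $|U|$ are small. The range of $L_U$ is microscopic, so microscopic data give a microscopic solution. The inverse is smooth in $U$. Hence all $U$-derivatives of $\pi_j$ are bounded in the norm $|e^{2\vartheta_0\la v\ra^2}\cdot|_\nu$.

Galilean invariance and uniqueness give $\pi_j(n,u,S,v)=\pi_j(n,0,S,v-u)$. So $\nabla_v\pi_j=-\nabla_u\pi_j$, and the $v$-derivatives obey the same bounds. The Sobolev embedding on unit balls shows that $\pi_j$ is a profile. Closure under $Q$ follows from $|v|^2\le|v'|^2+|v_*'|^2$ and $\M'\M'_*=\M\M_*$. The other properties are immediate.
\end{proof}

\begin{lemma}\label{pois}
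There is $c_0>0$ such that $\phi[n]$ is well defined for $\|n\|_{H^2}\le c_0$, and
\[
\|\phi[n]\|_{L^r}\le C\|n\|_{L^r}\quad(2\le r\le\infty),\qquad \|\nabla^k\phi[n]\|\le C\|\nabla^kn\|\quad(k\le400).
\]
On a small ball of $H^{15}$, the map $n\mapsto\phi[n]$ is Lipschitz in $L^r$, in $H^k$ for $k\le15$, and from $W^{1,\infty}$ to $W^{2,\infty}$.
\end{lemma}

\begin{proof}
Solve $\phi=Jn-J(e^\phi-1-\phi)$ by contraction in a small ball of $H^2$. The kernels of $J$ and $\nabla J$ are integrable. In each stated norm, for $\phi$ or for a difference, Moser's inequalities bound the nonlinear term by a small multiple of the left side.
\end{proof}

For $F=\M+h$ and the weight $w$ of Section~\ref{s2}, let
\[
N^2=\sum_{|\alpha|+|\beta|\le9}\big\|w\M^{-1/2}\partial_x^\alpha\partial_v^\beta h\big\|^2 .
\]
Let $\widehat N$ be the same norm with the extra weight $\la v\ra$. For fixed $\e$ and on bounded time intervals, $N$ is bounded if and only if $\E$ is.

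\begin{lemma}\label{local}
Fix $\e>0$. If $N(0)<\infty$ and $\|\int h(0)\,\dd v\|_{H^2}\le c_0/2$, then \eqref{vpb} has a unique local solution that is continuous in the norm $N$ and has $\widehat N\in L^2_t$. It is nonnegative if its datum is. It can be continued as long as $N$ stays bounded and $\|\int h\,\dd v\|_{H^2}\le c_0/2$.
\end{lemma}

\begin{proof}
We use the usual positivity-preserving iteration, as in \cite{Guo03,DYZ}:
\[
(\partial_t+v\cdot\nabla_x-\nabla\phi^j\cdot\nabla_v)F^{j+1}=\frac1\e\int|v-v_*|^\gamma b_0\big\{(F^j)'(F^j)_*'-F^j_*F^{j+1}\big\}\dd v_*\dd\omega,
\]
with $\phi^j=\phi[\int h^j\dd v]$. Apply \eqref{Qv} to each term, as in the proof of \eqref{Q1}, and use Lemma~\ref{pois} and $\nu\le\la v\ra$. This gives
\[
\ddt N_{j+1}^2+2|\vartheta'|\widehat N_{j+1}^2\le C_\e(1+N_j+N_{j+1})\big(N_j\widehat N_j+N_{j+1}\widehat N_{j+1}\big).
\]
The right side is linear in $\widehat N_j$ and $\widehat N_{j+1}$, and $|\vartheta'|$ is bounded below on bounded intervals. So $\sup_tN_j^2+\int\widehat N_j^2\dd t$ is bounded uniformly in $j$ on a short interval. Its length depends only on $\e$ and on upper bounds for the initial time and the initial norm. The time derivatives of the densities are bounded in $H^2$, so the densities stay in the domain of $\phi[\cdot]$.

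The same estimate without derivatives, applied to differences, gives convergence and uniqueness. Continuity in time and the energy identities follow by the usual regularization. The lower bound on the existence time gives the continuation criterion.
\end{proof}

\end{document}
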